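\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\boldsymbol{t}_\Sigma}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spec}{spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Approximation of rough $\delta$-shell potentials]{Norm resolvent approximation of Dirac operators with $\delta$-shell potentials: uniformly rectifiable supports and measurable coefficients}
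\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirac operators with squeezed potentials are known to converge in the norm resolvent sense to $\delta$-shell operators if the shell is $C^2$-smooth and the interaction matrix is small in the Lipschitz norm. We prove this convergence for all compact uniformly rectifiable shells, including Lipschitz boundaries, and for measurable interaction matrices under a pointwise condition with a sharp constant. Among compact Ahlfors regular sets, uniform rectifiability is also necessary. For bounded or unbounded $C^2$-shells and matrices of H\"older class $C^{0,s}$ we show that the optimal rate of convergence is $\eps^{\min\{2s,1/2\}}$.
\end{abstract}

\maketitle

\section{Introduction}

A $\delta$-shell potential stands in for an ordinary potential that is large in a thin layer around a set $\Sigma\subset\R^\theta$ of codimension one. In the relativistic setting it leads to the formal operator
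\begin{equation}\label{formal}
-i(\alpha\cdot\nabla)+m\beta+\widetilde V\delta_\Sigma
\end{equation}
with a Hermitian matrix function $\widetilde V$ on $\Sigma$. Such operators are well understood for smooth surfaces, see, e.g., \cite{AMV14,BEHL19}. They have also been studied on Lipschitz boundaries \cite{BHSS} and on uniformly rectifiable boundaries \cite{Ben}.

To justify the model one has to obtain \eqref{formal} as a limit of Dirac operators with squeezed potentials, preferably in the norm resolvent sense. In one dimension this was done by \v{S}eba \cite{Se}, who found that the coupling is renormalized in the limit, and more generally by Tu\v{s}ek \cite{Tu}. In dimensions two and three strong resolvent convergence was proved in \cite{BHT,CLMT,MP,Z}. Norm resolvent convergence is due to Behrndt, Holzmann, and Stelzer \cite[Theorem~1.1]{BHS1}. They treat a class of bounded and unbounded $C^2$-surfaces and matrices $V$ that are small in $W^1_\infty$, and they obtain the rate $\eps^{1/2-r}$ for every $r>0$. For $V=\eta I+\tau\beta$ with $\eta,\tau\in C^1_b$ and nonnegative profiles, smallness was replaced in \cite{BHS2} by the sharp condition $\sup(\eta^2-\tau^2)<\pi^2/4$, and confining couplings were reached in \cite{SL}. All these multidimensional results use normal coordinates around a surface of class at least $C^2$. Non-smooth domains were considered in \cite{BKMP} for a different problem, the infinite mass limit.

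We extend \cite[Theorem~1.1]{BHS1} in three directions.
\begin{itemize}
\item[(i)] The support may be any compact uniformly rectifiable set, so corners, edges, junctions, and free boundaries are allowed. Among compact Ahlfors regular sets this is exactly the class on which the approximation works.
\item[(ii)] The matrix $V$ need only be measurable. The condition on $V$ is pointwise, its constant is sharp, and it admits arbitrarily large Lorentz scalar interactions.
\item[(iii)] On the surfaces of \cite{BHS1} we find the optimal rate for each H\"older class. The best possible rate $\eps^{1/2}$ is reached precisely from the exponent $1/4$ on.
\end{itemize}

We now describe the setting. Let $\theta\ge2$ and $n=\theta-1$, let $\alpha_1,\dots,\alpha_\theta,\beta\in\C^{N\times N}$ be anticommuting Hermitian matrices with square $I$, and let $H=-i(\alpha\cdot\nabla)+m\beta$, $m\in\R$, be the free Dirac operator on $H^1(\R^\theta;\C^N)$. Let $\Sigma$ be a compact Ahlfors regular set with $n$-dimensional Hausdorff measure $\sigma$, and put $\Omega_\eps=\{p:\dist(p,\Sigma)<\eps\}$. We fix
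\[
q\in L^\infty(\R;\R),\qquad q=0\ \text{outside }(-1,1),\qquad \int_{-1}^1q(t)\,dt=1,
\]
and a bounded Borel function $V=V^*:\Sigma\to\C^{N\times N}$. By $d$ we denote the signed distance to $\Sigma$. If $q$ is even, the unsigned distance may be used and $\Sigma$ need not bound a domain; see Hypothesis~\ref{hyp}. The approximating operators are
\begin{equation}\label{Heps}
H_\eps=H+V_\eps,\qquad V_\eps(p)=\frac1\eps\,q\Bigl(\frac{d(p)}\eps\Bigr)V^\eps(p).
\end{equation}
Here $V^\eps(p)$, $p\in\Omega_\eps$, is the mean of $V$ over $\Sigma\cap B(p,2\eps)$. If $V$ is continuous $\sigma$-a.e., or if $\Sigma$ is a $C^2$-boundary, one may instead take for $V^\eps(p)$ the value of $V$ at the point of $\Sigma$ nearest to $p$, which is unique for a.e.\ $p$. On $C^2$-boundaries this second choice gives the potentials of \cite{BHS1}.

A uniformly rectifiable set has a unit normal $\nu$ almost everywhere, and we write $J=\alpha\cdot\nu$. We define \eqref{formal} in the manner of \cite{AMV14}. Fix $z\in\C\setminus\R$ and let $\Phi_z$ and $\cC_z$ be the layer potential and the singular integral operator from Section~\ref{sec_free}. For $u=u_0+\Phi_z\varphi$ with $u_0\in H^1(\R^\theta;\C^N)$ and $\varphi\in L^2(\Sigma;\C^N)$, the boundary values from the two sides are
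\begin{equation}\label{traces}
u_\pm=\tr u_0+\bigl(\cC_z\mp\tfrac i2J\bigr)\varphi ,
\end{equation}
and we set
\begin{equation}\label{HV}
\begin{split}
H_{\widetilde V}u&=Hu_0+z\Phi_z\varphi,\\
\dom H_{\widetilde V}&=\bigl\{u=u_0+\Phi_z\varphi:\ iJ(u_+-u_-)+\tfrac12\widetilde V(u_++u_-)=0\bigr\}.
\end{split}
\end{equation}
Off $\Sigma$ this operator acts as $-i(\alpha\cdot\nabla)+m\beta$. The renormalized matrix is the one found in \cite{BHS1},
\begin{equation}\label{renorm}
\widetilde V=2J\tan\bigl(\tfrac12JV\bigr)=V\operatorname{sinc}\bigl(\tfrac12JV\bigr)\cos\bigl(\tfrac12JV\bigr)^{-1}.
\end{equation}

Our condition on $V$ involves one geometric constant. Put
\begin{equation}\label{defR}
G(p)=\frac{i\,\alpha\cdot p}{|S^{n}|\,|p|^\theta},\qquad v_\eps=\Bigl|\frac1\eps q\Bigl(\frac d\eps\Bigr)\Bigr|^{1/2},\qquad \cR_\eps f=v_\eps\,\bigl(G*(v_\eps f)\bigr),
\end{equation}
and define $X=X(\Sigma,q)$ by
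\begin{equation}\label{defX}
\frac1X=\lim_{r\to0}\ \limsup_{\eps\to0}\ \sup_{p\in\R^\theta}\bigl\|\chi_{B(p,r)}\cR_\eps\chi_{B(p,r)}\bigr\|_{L^2\to L^2}.
\end{equation}
The main result reads as follows.

\begin{theorem}\label{thm_main}
Assume Hypothesis~\ref{hyp} and let $\Sigma$ be uniformly rectifiable. Then
\[
0<X\le\frac{\pi}{2\|q\|_{L^1}},
\]
with equality on the right if $\Sigma$ bounds a $C^1$-domain. Suppose that
\begin{equation}\label{cond}
\sup_{x\in\Sigma}\bigl(|V(x)-b(x)\beta|^2-b(x)^2\bigr)<X^2,
\end{equation}
where either $b=0$, or $q\ge0$ and $b:\Sigma\to\R$ is any bounded uniformly continuous function. Then $\widetilde V$ in \eqref{renorm} is well defined and bounded, $H_{\widetilde V}$ is self-adjoint, and $H_\eps\to H_{\widetilde V}$ in the norm resolvent sense as $\eps\to0$. The convergence persists if Hermitian potentials that vanish outside $\Omega_\eps$ and have supremum norm $o(1/\eps)$ are added to $H_\eps$.
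\end{theorem}

Here $|\cdot|$ is the operator norm of a matrix. We record the most useful cases of \eqref{cond}.

\begin{corollary}\label{cor}
Assume Hypothesis~\ref{hyp} and let $\Sigma$ be uniformly rectifiable, for instance the boundary of a bounded Lipschitz domain. Then $H_\eps\to H_{\widetilde V}$ in the norm resolvent sense in each of the following cases.
\begin{itemize}
\item[(i)] $\sup|V|<X$. On $C^1$-boundaries this means $\|q\|_{L^1}\sup|V|<\pi/2$.
\item[(ii)] $q\geq0$ and $V=\eta I+\tau\beta$, where $\tau$ is continuous and $\sup(\eta^2-\tau^2)<X^2$.
\item[(iii)] $q\geq0$ and $\pm(\beta V+V\beta)\ge\delta V^2$ for one of the signs and some $\delta>0$.
\end{itemize}
\end{corollary}

Case (ii) extends the convergence statement of \cite[Theorem~2.1]{BHS2}. Case (iii) involves no smallness and no geometric constant. It covers $V=\tau\beta$ for every bounded measurable $\tau$ of one sign, and $V=\eta I+\tau\beta+\lambda iJ\beta$ whenever $\inf(\tau-|\eta|)>0$.

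The next theorem shows that the geometric assumption and the constant are optimal.

\begin{theorem}\label{thm_nec}
Assume Hypothesis~\ref{hyp}, and let $q\ge0$ be bounded below by a positive constant near $0$. For $\eta\in\R$ put $H^\eta_\eps=H+\eta\,\eps^{-1}q(d/\eps)$.
\begin{itemize}
\item[(i)] There is an $\eta\ne0$ for which $H_\eps^\eta$ converges in the norm resolvent sense as $\eps\to0$ if and only if $\Sigma$ is uniformly rectifiable.
\item[(ii)] Let $\Sigma$ be uniformly rectifiable. Then $H^\eta_\eps$ has no norm resolvent limit if $|\eta|>\pi/2$. Moreover, there are $\eta_\eps\to X$ such that $H_\eps^{\eta_\eps}$ has no norm resolvent limit.
\end{itemize}
\end{theorem}

Our last result concerns the bounded or unbounded $C^2$-boundaries in $\R^2$ or $\R^3$ that satisfy \cite[Hypothesis~2.1]{BHS1}. We call them \emph{admissible}.

\begin{theorem}\label{thm_rate}
Let $\Sigma$ be admissible and let $V_\eps$ be defined by nearest points. Let $V$ be bounded and uniformly H\"older continuous with exponent $s\in(0,1]$, and assume \eqref{cond} with $X=\pi/(2\|q\|_{L^1})$ and $b$ as in Theorem~\ref{thm_main}. Then $H_{\widetilde V}$ is self-adjoint, and for $z\in\C\setminus\R$ and small $\eps$
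\begin{equation}\label{rate}
\bigl\|(H_\eps-z)^{-1}-(H_{\widetilde V}-z)^{-1}\bigr\|\le C\eps^{\min\{2s,1/2\}}.
\end{equation}
This rate is optimal in the following sense. If $V\not\equiv0$, the left-hand side is at least $c\eps^{1/2}$. If $s<1/4$, $q\ge0$, and $\Sigma$ is a hyperplane, there is such a $V$ for which it is not $o(\eps^{2s})$.
\end{theorem}

Theorem~\ref{thm_rate} has weaker hypotheses and a better rate than \cite[Theorem~1.1]{BHS1}; see Remark~\ref{rem_compare}. Compactness of $\Sigma$ cannot be dropped for measurable $V$; see Remark~\ref{rem_unbounded}. We do not compute $X$ for sets with corners, we give no rate on rough sets, and we do not claim that \eqref{cond} is necessary for each individual $V$.

As in \cite{BHS1,MP}, the proofs start from a Birman--Schwinger resolvent formula. Section~\ref{sec_prelim} collects the facts from geometric measure theory that we need. In Section~\ref{sec_analysis} we replace normal coordinates by the map $(x,y)\mapsto x+\eps y$ on $\Sigma\times B(0,2)$. This map is not injective, but it needs no smoothness; the device resembles the unfolding method in homogenization \cite{CDG}. The uniform bounds come from a localization and from the fact that $G$ anticommutes with $\beta$, which is a familiar tool for shell interactions \cite{BEHL19,Ben}. The theorems are proved in Section~\ref{sec_proofs}. Necessity follows by counting eigenvalues and applying the theorem of Nazarov, Tolsa, and Volberg \cite{NTV}, and the exponent $2s$ comes from a second order expansion. Appendix~\ref{app} contains the estimates used for the rate.

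\subsection*{Notations}
We omit $\C^N$ from the notation for function spaces. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$-spaces and to operators between them. We write $\chi_A$ for the characteristic function of $A$, $\chi_\eps=\chi_{\Omega_\eps}$, and $R_z=(H-z)^{-1}$. The constants $C,c>0$ may change from line to line and do not depend on $\eps$, which is always small.

\section{Preliminaries}\label{sec_prelim}

\subsection{The set $\Sigma$ and its neighbourhoods}

\begin{hypothesis}\label{hyp}
The set $\Sigma\subset\R^\theta$ is nonempty, compact, and Ahlfors regular, that is,
\begin{equation}\label{AD}
C^{-1}r^n\le\sigma(B(x,r))\le Cr^n,\qquad x\in\Sigma,\ 0<r\le1.
\end{equation}
Moreover, one of the following holds.
\begin{itemize}
\item[(a)] $\Sigma$ is the boundary of an open set $\Omega_+$ that has a measure theoretic outer normal $\nu$ at $\sigma$-a.e.\ point, and $d$ is the signed distance to $\Sigma$, negative in $\Omega_+$.
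\item[(b)] The function $q$ is even and $d=\dist(\cdot,\Sigma)$.
\end{itemize}
\end{hypothesis}

By \eqref{AD} and a covering argument, the measures $\sigma$, $\eps^{-1}\chi_\eps\,dp$, and $v_\eps^2\,dp$ satisfy
\begin{equation}\label{growth}
\mu(B(p,r))\le Cr^n,\qquad p\in\R^\theta,\ 0<r\le 1.
\end{equation}
For compact $\Sigma$ this holds for all $r>0$.

The set $\Sigma$ is \emph{uniformly rectifiable} if there are $c,M>0$ such that for all $x\in\Sigma$ and $r\le1$ the image of some $M$-Lipschitz map, defined on a ball of radius $r$ in $\R^n$, meets $B(x,r)$ in a set of $\sigma$-measure at least $cr^n$. We use the following known results.

\begin{theorem}\label{known}
In {\rm(i)} and {\rm(ii)} let $\Sigma$ be compact and Ahlfors regular.
\begin{itemize}
\item[(i)] If $\Sigma$ is uniformly rectifiable, it is rectifiable. Hence for $\sigma$-a.e.\ $x$ the measures $\sigma_{x,\eps}(A)=\eps^{-n}\sigma(x+\eps A)$ converge vaguely to the surface measure of a hyperplane $\nu(x)^\perp$. See \cite{DS} and \cite[Theorem~2.83]{AFP}.
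\item[(ii)] The operators with kernels $G(x-x')\chi_{\{|x-x'|>\rho\}}$, $\rho>0$, are uniformly bounded in $L^2(\Sigma)$ if and only if $\Sigma$ is uniformly rectifiable \cite{DS,MMV,NTV}. In this case they converge strongly as $\rho\to0$; see \cite[Chapter~20]{Mat}.
\item[(iii)] On the graph of a Lipschitz function $\zeta:\R^n\to\R$ these operators are bounded in terms of the Lipschitz constant $\delta$ of $\zeta$. If $\delta$ is small, the operators in $L^2(\R^n)$ with kernels
\[
\bigl[G(x-x',\zeta(x)-\zeta(x'))-G(x-x',0)\bigr]\chi_{\{|x-x'|>\rho\}}
\]
have norm at most $C\delta$. See \cite{Cal,CMM}.
\end{itemize}
\end{theorem}

Statement (ii) is usually formulated for the Riesz kernels $p_j/|p|^\theta$. This is equivalent, since $2p_j=\alpha_j(\alpha\cdot p)+(\alpha\cdot p)\alpha_j$. The last bound in (iii) results from expanding the kernel in powers of $(\zeta(x)-\zeta(x'))/|x-x'|$. By the method of rotations and the estimate for Calder\'on commutators, the term of order $k\ge1$ has norm at most $(C\delta)^k$.

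In case (a) we take for $\nu$ the outer normal. In case (b) we take any Borel choice of the sign; the operator \eqref{HV} with \eqref{renorm} does not depend on it.

\begin{lemma}\label{lem_blow}
Assume Hypothesis~\ref{hyp} and let $\Sigma$ be uniformly rectifiable. For $\sigma$-a.e.\ $x$ the functions $y\mapsto q(d(x+\eps y)/\eps)$ converge to $q(y\cdot\nu(x))$ locally in measure.
\end{lemma}

\begin{proof}
Let $x$ be as in Theorem~\ref{known}~(i), and in case (a) let the outer normal exist at $x$. By the lower bound in \eqref{AD}, the sets $(\Sigma-x)/\eps$ converge locally to $\nu^\perp$ in the Hausdorff sense. So $d_\eps(y)=d(x+\eps y)/\eps$ converges locally uniformly to $y\cdot\nu$ in case (a) and to $|y\cdot\nu|$ in case (b). This proves the claim for continuous $q$.

Let $K$ be a compact convex set disjoint from $\nu^\perp$. The points of $(\Sigma-x)/\eps$ nearest to $y\in K$ converge uniformly to the projection of $y$ onto $\nu^\perp$. Hence for small $\eps$ the derivative $\nu\cdot\nabla d_\eps$ has a fixed sign and modulus at least $1/2$ a.e.\ on $K$. It follows that $\int_K|g\circ d_\eps|\le C_K\|g\|_{L^1(\R)}$, and we may approximate $q$ in $L^1$ by continuous functions.
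\end{proof}

\subsection{The free Dirac operator and associated integral operators}\label{sec_free}

For $z\notin\spec H$ the resolvent $R_z$ is the convolution with the kernel $G_z$ obtained by applying $-i(\alpha\cdot\nabla)+m\beta+z$ to the decaying fundamental solution of $-\Delta+m^2-z^2$. The asymptotics of the Bessel functions give, locally uniformly in $z$,
\begin{equation}\label{kernel}
\begin{split}
|G_z(p)|+|p|\,|\nabla G_z(p)|&\le C|p|^{-n}e^{-c|p|},\\
|(G_z-G)(p)|+|p|\,|\nabla(G_z-G)(p)|&\le C|p|^{1/2-n}.
\end{split}
\end{equation}
If $p=(p',t)$ and $J=\alpha_\theta$, the Fourier transform in $p'$ turns $R_z$ into the operator with kernel
\begin{equation}\label{symbol}
\frac12\Bigl(\frac{\alpha\cdot\xi+m\beta+z}{\kappa}+i\sign(t-t')J\Bigr)e^{-\kappa|t-t'|},\qquad \kappa=\sqrt{|\xi|^2+m^2-z^2},
\end{equation}
where $\xi\in\R^n\times\{0\}$ and $\operatorname{Re}\kappa>0$. For $m=z=0$ this describes the convolution with $G$.

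Let $\mu$ satisfy \eqref{growth} and let $r\le1$. Then
\[
\int_{B(p,r)}|p-p'|^{1/2-n}d\mu(p')+\int_{B(p,r)}|p-p'|^{-1/2-n}dp'\le Cr^{1/2},
\]
and the Schur test gives two bounds.
\begin{itemize}
\item[(S1)] The kernel $|p-p'|^{-n}\chi_{\{|p-p'|<r\}}$ has norm at most $Cr^{1/2}$ from $L^2(\R^\theta)$ to $L^2(\mu)$.
\item[(S2)] The kernel $|p-p'|^{1/2-n}\chi_{\{|p-p'|<r\}}$ has norm at most $Cr^{1/2}$ in $L^2(\mu)$.
\end{itemize}

By (S1) and \eqref{kernel} the trace $\tr:H^1(\R^\theta)\to L^2(\Sigma)$ is bounded, and so is
\[
\Phi_z=(\tr R_{\bar z})^*:L^2(\Sigma)\to L^2(\R^\theta),\qquad \Phi_z\varphi=G_z*(\varphi\sigma).
\]
Since $\sigma$ is singular, the decomposition $u=u_0+\Phi_z\varphi$ in \eqref{HV} is unique. Let $\cC_z^\rho$ be the operator in $L^2(\Sigma)$ with kernel $G_z(x-x')\chi_{\{|x-x'|>\rho\}}$. By (S2), Theorem~\ref{known}~(ii) holds for these operators as well. On uniformly rectifiable sets we denote their strong limit by $\cC_z$; it satisfies $\cC_z^*=\cC_{\bar z}$. The definition \eqref{traces} is the jump formula for nontangential limits, cf.\ \cite{Tol}.

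We also put $S_\eps(z)=v_\eps R_zv_\eps$. By (S2), for balls $Q$ of radius $r\le1/2$,
\begin{equation}\label{SR}
\|\chi_Q(S_\eps(z)-\cR_\eps)\chi_Q\|\le Cr^{1/2},\qquad\text{and}\qquad \|S_\eps(z)-\cR_\eps\|\le C\ \text{ if $\Sigma$ is compact.}
\end{equation}

\subsection{Admissible surfaces}\label{sec_adm}

A boundary $\Sigma=\partial\Omega_+$ in $\R^2$ or $\R^3$ is admissible if, in each ball of a fixed radius centred on $\Sigma$, the set $\Omega_+$ coincides with one of finitely many rotated hypographs of $C_b^2$-functions. Then \eqref{AD} and \eqref{growth} hold. Put $\Omega_-=\R^\theta\setminus\overline{\Omega_+}$. We take the following facts from \cite[Propositions~2.2, 2.4, 2.8, 2.9, A.2, and Appendix~C]{BHS1}.

For small $|t|$ the map $(x,t)\mapsto x+t\nu(x)$ is bi-Lipschitz, with Jacobian $j_t(x)=1+O(t)$. The trace maps $H^1(\R^\theta)$ onto $H^{1/2}(\Sigma)$. The operator $\Phi_z$ is bounded from $H^{1/2}(\Sigma)$ to $H^1(\Omega_+)\oplus H^1(\Omega_-)$. Its traces from $\Omega_\pm$ are $\cC_z\mp\frac i2J$, where $\cC_z$ is bounded in $L^2(\Sigma)$ and $\cC_z^*=\cC_{\bar z}$.

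So \eqref{HV} makes sense on admissible surfaces. It extends the operator of \cite{BHS1}, which is defined by the same condition on $H^1(\Omega_+)\oplus H^1(\Omega_-)$. The two coincide when both are self-adjoint.

\section{Resolvent formula for $H_\eps$ and analysis of the integral operators}\label{sec_analysis}

\subsection{The resolvent formula}

Suppose that $V_\eps=\Gamma_\eps^*W_\eps\Gamma_\eps$ with bounded operators $\Gamma_\eps$ and $W_\eps$, and put
\begin{equation}\label{BC}
B_\eps(z)=\Gamma_\eps R_z\Gamma_\eps^*,\qquad C_\eps(z)=\Gamma_\eps R_z.
\end{equation}
For nonreal $z$ the second resolvent identity shows that $I+B_\eps(z)W_\eps$ is invertible and that
\begin{align}
(I+B_\eps(z)W_\eps)^{-1}&=I-\Gamma_\eps(H_\eps-z)^{-1}\Gamma_\eps^*W_\eps,\label{inv}\\
\Gamma_\eps(H_\eps-z)^{-1}&=(I+B_\eps(z)W_\eps)^{-1}C_\eps(z),\label{inner}\\
(H_\eps-z)^{-1}&=R_z-C_\eps(\bar z)^*W_\eps(I+B_\eps(z)W_\eps)^{-1}C_\eps(z).\label{res}
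\end{align}

Under Hypothesis~\ref{hyp} we use the following factorization. Let $\BB=B(0,2)$, let $\mathcal H=L^2(\Sigma\times\BB)$, and let $\fJ:L^2(\Sigma)\to\mathcal H$ be the embedding as functions independent of $y\in\BB$. Define $\Gamma_\eps:L^2(\R^\theta)\to\mathcal H$ by
\[
\Gamma_\eps u(x,y)=u(x+\eps y).
\]
By Fubini's theorem $\Gamma_\eps^*\Gamma_\eps$ is the multiplication by $a_\eps/\eps$, where $a_\eps(p)=\eps^{-n}\sigma(B(p,2\eps))$. By \eqref{AD} we have $a_\eps\le C$ everywhere and $a_\eps\ge c$ on $\Omega_\eps$. Hence $V_\eps=\Gamma_\eps^*W_\eps\Gamma_\eps$ with
\[
W_\eps(x,y)=\bigl(\eps V_\eps/a_\eps\bigr)(x+\eps y),
\]
understood as $0$ if $x+\eps y\notin\Omega_\eps$, and
\begin{equation}\label{Gamma}
\Gamma_\eps=\Gamma_\eps\chi_{2\eps},\qquad\|\Gamma_\eps\|\le C\eps^{-1/2},\qquad\|W_\eps\|\le C.
\end{equation}
The operator $B_\eps(z)$ has the kernel $G_z(x-x'+\eps(y-y'))$.

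\begin{proposition}\label{prop_bounded}
Assume Hypothesis~\ref{hyp} and let $z\notin\spec H$. Then
\begin{equation}\label{compare}
\|B_\eps(z)-\fJ\,\cC_z^{8\eps}\fJ^*\|\le C.
\end{equation}
Moreover, $\Sigma$ is uniformly rectifiable if and only if
\begin{equation}\label{free}
\|\chi_\eps R_z\chi_\eps\|\le C\eps\quad\text{for all small }\eps.
\end{equation}
\end{proposition}

\begin{proof}
If $|x-x'|>8\eps$, the kernel of the difference in \eqref{compare} is bounded by $C\eps|x-x'|^{-n-1}$. If $|x-x'|\le8\eps$, its modulus has integral at most $C\eps^{-n}$ over $y\in\BB$, and likewise over $y'\in\BB$. The Schur test and \eqref{growth} give \eqref{compare}. By Theorem~\ref{known}~(ii), $\Sigma$ is therefore uniformly rectifiable if and only if $B_\eps(z)$ is uniformly bounded.

By \eqref{Gamma}, the estimate \eqref{free} implies this boundedness. Conversely, every $f$ vanishing outside $\Omega_\eps$ equals $\Gamma_\eps^*F$ with $F=\Gamma_\eps(\eps f/a_\eps)$, and $\|F\|\le C\eps^{1/2}\|f\|$. Thus $\|\chi_\eps R_z\chi_\eps\|\le C\eps\|B_\eps(z)\|$.
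\end{proof}

\subsection{Convergence of $B_\eps(z)$, $C_\eps(z)$, and $W_\eps$}

Let $a_0(t)$ be the $n$-dimensional measure of the slice $\{y\in\BB:y\cdot\nu=t\}$. The limit operators are
\begin{align*}
B_0(z)F(x,y)&=(\cC_z\fJ^*F)(x)+\frac i2J(x)\int_\BB\sign\bigl((y-y')\cdot\nu(x)\bigr)F(x,y')\,dy',\\
C_0(z)&=\fJ\,\tr R_z,\qquad W_0(x,y)=\frac{q(y\cdot\nu(x))}{a_0(y\cdot\nu(x))}V(x).
\end{align*}

\begin{proposition}\label{prop_conv}
Assume Hypothesis~\ref{hyp}, let $\Sigma$ be uniformly rectifiable, and let $z\notin\spec H$. Then $C_0(z)$ is compact and $C_\eps(z)\to C_0(z)$ in norm. Moreover, $W_\eps\to W_0$ and $B_\eps(z)\to B_0(z)$ strongly.
\end{proposition}

\begin{proof}
With a smooth cutoff split $G_z$ into a part supported in $B(0,r)$ and a Schwartz function. By (S1), applied to translates of $\sigma$, the first part contributes at most $Cr^{1/2}$ to $C_\eps(z)$, uniformly in $\eps\ge0$. The second part gives Hilbert--Schmidt operators that converge in the Hilbert--Schmidt norm. This proves the claims on $C_\eps(z)$.

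Let $x$ be a Lebesgue point of $V$ at which Theorem~\ref{known}~(i) and Lemma~\ref{lem_blow} apply; if $V$ is continuous a.e., let $x$ also be a point of continuity. Then $a_\eps(x+\eps y)=\sigma_{x,\eps}(B(y,2))\to a_0(y\cdot\nu(x))$. For each of the permitted choices of $V^\eps$, the function $y\mapsto\chi_\eps(x+\eps y)(V^\eps(x+\eps y)-V(x))$ tends to $0$ in $L^1(\BB)$. Hence $W_\eps\to W_0$ boundedly in measure, and so strongly.

By \eqref{compare} and Theorem~\ref{known}~(ii) it remains to find the limit of $D_\eps F$, where $D_\eps=B_\eps(z)-\fJ\cC_z^{8\eps}\fJ^*$ and $F(x,y)=\varphi(x)g(y)$ with continuous $\varphi$ and scalar $g\in C_c^\infty(\BB)$. For fixed $(x,y)$ we have
\begin{gather*}
D_\eps F(x,y)=\int k_\eps(p)\varphi(x+\eps p)\,d\sigma_{x,\eps}(p),\\
k_\eps(p)=\eps^n\int_\BB\bigl[G_z(\eps(y-y'-p))-\chi_{\{|p|>8\}}G_z(-\eps p)\bigr]g(y')\,dy'.
\end{gather*}
By \eqref{kernel}, $|k_\eps(p)|\le C(1+|p|)^{-n-1}$, and $k_\eps$ converges locally uniformly to the function $k_0$ obtained on replacing $\eps^nG_z(\eps\,\cdot)$ by $G$. This function is continuous off the sphere $|p|=8$, which the surface measure of $\nu(x)^\perp$ does not charge. So $D_\eps F$ is uniformly bounded and converges a.e.\ to $\bigl(\int_{\nu(x)^\perp}k_0\bigr)\varphi(x)$.

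For $|h|<4$ with $h\cdot\nu\neq0$ we have, boundedly in $h$,
\[
\lim_{R\to\infty}\int_{\nu^\perp\cap B(0,R)}G(h-p)\,dp=\frac i2\sign(h\cdot\nu)\,\alpha\cdot\nu .
\]
Indeed, the normal component of the integrand is a multiple of the Poisson kernel, and the tangential component is odd about the projection of $h$. The second term in $k_0$ is odd and does not contribute. Dominated convergence finishes the proof.
\end{proof}

\subsection{The constant $X$}

The operator $\cR_\eps$ and its compressions $\chi_Q\cR_\eps\chi_Q$ are self-adjoint and anticommute with $\beta$. In particular, their spectra are symmetric.

\begin{proposition}\label{prop_X}
Let $\Sigma$ be as in Theorem~\ref{thm_main} or admissible, and put $\ell=\frac2\pi\|q\|_{L^1}$.
\begin{itemize}
\item[(i)] Let $\ell'<\ell$. For $\sigma$-a.e.\ $x$ there are unit vectors $\psi_{x,\eps}$, supported in $B(x,C\eps)$, with $\lim_{\eps\to0}(\cR_\eps\psi_{x,\eps},\psi_{x,\eps})<-\ell'$.
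\item[(ii)] $0<X\le1/\ell$, and $X=1/\ell$ if $\Sigma$ bounds a $C^1$-domain or is admissible.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\Sigma$ be a hyperplane; compare the Fourier analysis in \cite{BHS2}. By scaling take $\eps=1$. For $m=z=0$ the kernel \eqref{symbol}, multiplied by the unitary matrix $-iJ$, is
\[
\tfrac12\bigl(A+\sign(t-t')\bigr)e^{-|\xi||t-t'|},\qquad A=-iJ\,\alpha\cdot\xi/|\xi|.
\]
Here $A=A^*$ and $A^2=I$. On the eigenspaces of $A$ the fibres of $-iJ\cR_1$ thus have the scalar kernels
\[
\pm|q(t)|^{1/2}\chi_{\{\pm(t-t')>0\}}e^{-|\xi||t-t'|}|q(t')|^{1/2}.
\]
As $|\xi|\downarrow0$ their norms increase to the norm of the Volterra operator on an interval of length $\|q\|_{L^1}$, which is $\ell$. So $\|\cR_\eps\|=\ell$ on a hyperplane.

\emph{Step 2.} Let $x$ be as in Lemma~\ref{lem_blow}; on admissible surfaces its proof applies at every point. By Step~1 there is a unit vector $\psi\in C_c(\R^\theta)$ on which the quadratic form of the operator $\cR_1$ for the hyperplane $\nu(x)^\perp$ is less than $-\ell'$. Scaling and Lemma~\ref{lem_blow} give (i) with $\psi_{x,\eps}=\eps^{-\theta/2}\psi((\cdot-x)/\eps)$. Hence $X\le1/\ell$. For compact uniformly rectifiable $\Sigma$, \eqref{free} and \eqref{SR} give $X>0$.

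\emph{Step 3.} Let $\Sigma$ be a compact $C^1$-boundary or admissible, and let $\delta>0$ be small. There is an $r>0$ with the following property. In each ball of radius $r$ that meets $\Omega_\eps$, $\eps<r$, the signed distance to $\Sigma$ agrees, after a rotation, with the signed distance to the graph of a $\delta$-Lipschitz function $\zeta:\R^n\to\R$. So it suffices to prove $\|\cR_\eps\|\le\ell+C\delta$ for such a graph.

On it $|\nabla d-e_\theta|\le C\delta$ a.e. Hence $p\mapsto(p_1,\dots,p_n,d(p))$ has an inverse $\Xi$ such that $\Xi-\mathrm{id}$ is $C\delta$-Lipschitz, and $\Xi(x,0)=(x,\zeta(x))$. Up to Jacobian factors $1+O(\delta)$, the substitution $\Xi$ turns $\cR_\eps$ into the operator of Step~1 with $G(p-p')$ replaced by $G(p-p')+k(p,p')$, where
\[
k(p,p')=G(\Xi(p)-\Xi(p'))-G(p-p'),\qquad |k|+|p-p'|\,|\nabla k|\le C\delta|p-p'|^{-n}.
\]
Write $p=(x,\eps t)$ and $p'=(x',\eps t')$ with $|t|,|t'|<1$. As in the proof of \eqref{compare}, replacing $k(p,p')$ by $k((x,0),(x',0))\chi_{\{|x-x'|>8\eps\}}$ changes the operator by at most $C\delta$. The resulting operator has norm at most $C\delta$ by Theorem~\ref{known}~(iii).
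\end{proof}

\begin{remark}\label{rem_compare}
The hypothesis of \cite[Theorem~1.1]{BHS1} is $\|V\|_{W^1_\infty}\|q\|_{L^\infty}<X_z$, where $1/X_z\ge\limsup_{\eps\to0}\eps^{-1}\|\chi_\eps R_z\chi_\eps\|$. Part (i) with $q=\frac12\chi_{(-1,1)}$ and \eqref{SR} give $X_z\le\pi/4$. So that hypothesis implies $\|q\|_{L^1}\sup|V|<\pi/2$, which is \eqref{cond} with $b=0$.
\end{remark}

\subsection{Uniform bounds for $(I+B_\eps(z)W_\eps)^{-1}$}

\begin{proposition}\label{prop_stab}
Let $\Sigma$ be as in Theorem~\ref{thm_main} or admissible, let $z\in\C\setminus\R$, and assume \eqref{cond}. Then
\begin{equation}\label{stab}
\|\chi_{2\eps}(H_\eps-z)^{-1}\chi_{2\eps}\|\le C\eps .
\end{equation}
Consequently $\|(I+B_\eps(z)W_\eps)^{-1}\|\le C$ for every factorization satisfying \eqref{Gamma}.
\end{proposition}

\begin{proof}
Write $V_\eps=v_\eps Uv_\eps$, where $U=\sign(q(d/\eps))V^\eps$ on $\Omega_\eps$ and $U=0$ elsewhere.

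\emph{Step 1.} Choose $0<c_1<c_2<X$ such that the supremum in \eqref{cond} is less than $c_1^2$. Fix a small $r>0$. Then for small $\eps$ and every ball $Q$ of radius $r$, the operator $\cR_Q=\chi_Q\cR_\eps\chi_Q$ has norm at most $1/c_2$, and there is a number $b_0$ with $|b_0|\le\sup|b|$ and
\[
|U-b_0\beta|\le(c_1^2+b_0^2)^{1/2}\quad\text{on }Q.
\]
This follows from the uniform continuity of $b$, because the matrices satisfying this inequality form a convex set that contains $0$ and is symmetric if $b_0=0$.

The operator $Y=\cR_Q\beta$ is skew-adjoint. So $\|(I+b_0Y)^{-1}\|\le1$ and $\|(I+b_0Y)^{-1}Y\|\le(c_2^2+b_0^2)^{-1/2}$. The factorization
\[
I+\cR_QU=(I+b_0Y)\bigl(I+(I+b_0Y)^{-1}Y\beta(U-b_0\beta)\bigr)
\]
and a Neumann series show that $\|(I+\cR_QU)^{-1}\|\le C$, uniformly in $Q$ and $\eps$.

\emph{Step 2.} Let $f+S_\eps(z)Uf=g$ and put $u=R_zv_\eps Uf$, so that $v_\eps u=g-f$. The imaginary part of the identity $(g,Uf)=(f,Uf)+(u,(H-z)u)$ gives
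\[
\|u\|^2\le C\|f\|\,\|g\|.
\]
Take smooth real functions $\varphi_j$ with $\sum\varphi_j^2=1$ and $\sum|\nabla\varphi_j|^2\le C$, supported in balls $Q_j$ of radius $r$. Then
\[
-i(\alpha\cdot\nabla)(\varphi_ju)=v_\eps U\varphi_jf+e_j,\qquad e_j=\varphi_j(z-m\beta)u-i(\alpha\cdot\nabla\varphi_j)u.
\]
Since $\varphi_ju$ has compact support, it is the convolution of the right-hand side with $G$. Multiplying by $\chi_{Q_j}v_\eps$ we get
\[
(I+\cR_{Q_j}U)\varphi_jf=\varphi_jg-\chi_{Q_j}v_\eps(G*e_j).
\]
By Step~1 and (S1), $\|\varphi_jf\|\le C(\|\varphi_jg\|+\|e_j\|)$. Squaring and summing gives $\|f\|^2\le C(\|g\|^2+\|f\|\|g\|)$, that is, $\|f\|\le C\|g\|$.

\emph{Step 3.} By \eqref{res} for the factorization $v_\eps Uv_\eps$,
\[
(H_\eps-z)^{-1}=R_z-R_zv_\eps U(I+S_\eps(z)U)^{-1}v_\eps R_z,
\]
and the inverse is uniformly bounded by Step~2. The estimate \eqref{free} holds by Proposition~\ref{prop_bounded}, or by Lemma~\ref{lemA1} if $\Sigma$ is admissible. Together with $v_\eps\le C\eps^{-1/2}\chi_\eps$ it gives \eqref{stab}. The last claim follows from \eqref{inv}.
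\end{proof}

\section{Proof of the main results}\label{sec_proofs}

\subsection{Convergence on uniformly rectifiable sets}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The claims on $X$ are contained in Proposition~\ref{prop_X}.

\emph{Step 1.} Suppose that $JVe=\lambda e$ at a point of $\Sigma$, with $\lambda\in\R$ and $|e|=1$. Then
\[
|(V-b\beta)e|^2=|(\lambda J-b\beta)e|^2=\lambda^2+b^2.
\]
Hence the real eigenvalues of $JV$ lie in $[-\pi/2,\pi/2]$, and $\cos(\frac12JV)$ is invertible. The argument applies on the compact set of all triples $(\nu,V,b_0)$ with $|\nu|=1$, $|b_0|\le\sup|b|$, and $|V-b_0\beta|^2-b_0^2\le\pi^2/4$. So $\widetilde V$ is bounded. Multiplication by $-i\cos(\frac12JV)J$ shows that the condition in \eqref{HV} is equivalent to
\begin{equation}\label{transfer}
u_-=e^{-iJV}u_+ .
\end{equation}

\emph{Step 2.} By Proposition~\ref{prop_conv} the operators $I+B_\eps(z)W_\eps$ and their adjoints $I+W_\eps B_\eps(\bar z)$ converge strongly. By Proposition~\ref{prop_stab} they are uniformly bounded below. Hence $I+B_0(z)W_0$ is invertible and the inverses converge strongly. As $C_\eps(z)$ and $C_\eps(\bar z)$ converge in norm to compact operators, \eqref{res} shows that $(H_\eps-z)^{-1}$ converges in norm to
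\begin{equation}\label{L}
L(z)=R_z-C_0(\bar z)^*W_0(I+B_0(z)W_0)^{-1}C_0(z).
\end{equation}
An additional potential as in the theorem changes $W_\eps$ by $o(1)$ in norm and does not affect this conclusion.

\emph{Step 3.} We show that $L(z)=(H_{\widetilde V}-z)^{-1}$. Let $f\in L^2(\R^\theta)$, $\psi=\tr R_zf$, and $F=(I+B_0(z)W_0)^{-1}\fJ\psi$. By the form of $B_0(z)$, the function $F(x,y)$ depends only on $x$ and $t=y\cdot\nu(x)$. Integration over the slices of $\BB$ cancels $a_0$, so the equation for $F$ reads
\begin{equation}\label{ode}
F(t)+\frac i2JV\int_{-1}^1\sign(t-t')q(t')F(t')\,dt'+\cC_z\varphi=\psi,\qquad\varphi=V\int_{-1}^1qF\,dt .
\end{equation}
Moreover $u:=L(z)f=R_zf-\Phi_z\varphi$. From \eqref{ode} and \eqref{traces} we read off $F'=-iJVqF$ and $F(\mp1)=u_\pm$. Hence \eqref{transfer} holds, $u\in\dom H_{\widetilde V}$, and $(H_{\widetilde V}-z)u=f$.

An element of $\ker(H_{\widetilde V}-z)$ has the form $u=-\Phi_z\varphi$. Put $F(t)=\exp(-iJV\int_{-1}^tq)u_+$. By \eqref{transfer}, $V\int qF=iJ(u_--u_+)=\varphi$. Thus $F$ solves \eqref{ode} with $\psi=0$, since the left-hand side is constant in $t$ and vanishes at $t=-1$. Therefore $F=0$ and $u=0$.

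So $L(z)=(H_{\widetilde V}-z)^{-1}$. Its range contains $C_c^\infty(\R^\theta\setminus\Sigma)$ and is dense, and $(H_\eps-\bar z)^{-1}\to L(z)^*$. By the Trotter--Kato theorem \cite[Theorem~VIII.22]{RS}, $L(z)$ is the resolvent of a self-adjoint operator. Hence $H_{\widetilde V}$ is self-adjoint. Being the limit of $H_\eps$, it does not depend on $z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $b=0$ in (i) and $b=\tau$ in (ii). In (iii) take $b=\pm1/\delta$; then $(V-b\beta)^2=V^2-b(\beta V+V\beta)+b^2\le b^2$.
\end{proof}

\subsection{Necessity of uniform rectifiability}

We first show that $\cR_\eps$ cannot be large on account of a few eigenvalues only.

\begin{lemma}\label{lem_count}
Assume Hypothesis~\ref{hyp}. If $\cR_\eps$ has at most $k$ eigenvalues below $-M_0<0$, counted with multiplicity, then $\|\cR_\eps\|\le C(k,M_0)$ with a constant independent of $\eps$.
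\end{lemma}

\begin{proof}
We regard $\cR_\eps$ as the compact operator with kernel $G(p-p')$ in $L^2(\mu)$, where $\mu=v_\eps^2\,dp$. Call a ball $Q$ \emph{bad} if $\|\chi_Q\cR_\eps\chi_Q\|>M$. A bad ball supports a unit vector $\psi$ with $(\cR_\eps\psi,\psi)<-M$. If two balls $Q,Q'$ of radii $r,r'$ have disjoint doubles, then by \eqref{growth} the Hilbert--Schmidt norm of $\chi_Q\cR_\eps\chi_{Q'}$ is at most $C(rr')^{n/2}(r+r')^{-n}\le C_1$. Take $M=M_0+kC_1$. By the min-max principle there are no $k+1$ bad balls with pairwise disjoint doubles.

For fixed $\eps$ the radii of bad balls are bounded away from zero. Select bad balls successively. At each stage consider those whose doubles miss the doubles already selected, and take one whose radius is at most twice the infimum of their radii. The process stops after at most $k$ steps. Let $Z$ consist of the selected centres and one further point, and put $\rho=\dist(\cdot,Z)$. If $B(p,r)$ is bad, the first selected ball whose double meets $B(p,2r)$ has radius at most $2r$, and so $\rho(p)\le6r$. Thus no ball $B(p,\rho(p)/7)$ is bad.

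By a Whitney covering, $\R^\theta\setminus Z$ is a disjoint union of Borel sets $A_i\subset B(p_i,\rho(p_i)/14)$ such that the balls $Q_i=B(p_i,\rho(p_i)/7)$ have bounded overlap. Then $\|\sum_i\chi_{A_i}\cR_\eps\chi_{Q_i}\|\le CM$. The kernel of the remaining part of $\cR_\eps$ is supported where $|p-p'|\ge\rho(p)/15$, so it is bounded by $C(\rho(p)+\rho(p'))^{-n}$. Since $\mu(\{\rho<r\})\le C(k+1)r^n$, a dyadic decomposition gives
\[
\int(\rho(p)+\rho(p'))^{-n}\rho(p')^{-n/2}\,d\mu(p')\le C(k+1)\rho(p)^{-n/2}.
\]
The Schur test completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_nec}]
Adding a fixed bounded self-adjoint operator does not affect norm resolvent convergence, so we may take $m=1$. For $\lambda\in(-1,1)$ the operator $S_\eps(\lambda)$ is compact and self-adjoint, and for $\eta\neq0$
\begin{equation}\label{BS}
\lambda\in\spec H^\eta_\eps\quad\Longleftrightarrow\quad-1/\eta\in\spec S_\eps(\lambda).
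\end{equation}
The resolvents of $H_\eps^\eta$ and $H$ differ by a compact operator. By Weyl's theorem, every norm resolvent limit of such operators has discrete spectrum in $(-1,1)$.

\emph{Step 1.} Suppose that $H^\eta_\eps$ converges for some $\eta>0$; for $\eta<0$ one argues in the same way at the upper end of the spectrum. Fix $\lambda\in(-1,1)$ outside the spectrum of the limit. Then $\lambda\notin\spec H_\eps^\eta$ for all small $\eps$.

Since $|\nabla d|=1$ a.e., the coarea formula shows that the image of Lebesgue measure under $d$ is absolutely continuous. So $v_\eps$ is continuous in measure as a function of $\eps>0$. As $\chi_{\Omega_1}R_\lambda\chi_{\Omega_1}$ is compact, $S_\eps(\lambda)$ is norm continuous in $\eps$. By \eqref{BS}, the number $k$ of its eigenvalues below $-1/\eta$ is therefore the same for all small $\eps$.

By \eqref{SR} and Lemma~\ref{lem_count}, the operators $\cR_\eps$ and $S_\eps(\lambda)$ are uniformly bounded. Since $v_\eps\ge c\eps^{-1/2}\chi_{c\eps}$, this gives \eqref{free}, and $\Sigma$ is uniformly rectifiable by Proposition~\ref{prop_bounded}. The converse in (i) follows from Theorem~\ref{thm_main}.

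Next take the vectors $\psi_{x,\eps}$ of Proposition~\ref{prop_X}~(i) at $k+1$ different points $x$. They satisfy $\|v_\eps\psi_{x,\eps}\|_{L^1}\to0$, so the off-diagonal matrix elements of $S_\eps(\lambda)$ between them tend to zero. If $\eta>\pi/2$, we may take $\ell'=1/\eta$, and by \eqref{SR} we obtain $k+1$ eigenvalues below $-1/\eta$. This contradiction proves the first claim in (ii).

\emph{Step 2.} Let $\Sigma$ be uniformly rectifiable, and let $(\lambda_j)$ be a dense sequence in $[-\frac12,\frac12]$. By \eqref{defX} there are $\eps_j\downarrow0$, $r_j\to0$, and unit vectors $\psi_j$ supported in balls $B(p_j,r_j)$ with $(\cR_{\eps_j}\psi_j,\psi_j)\to-1/X$. Put $S_j=S_{\eps_j}(\lambda_j)$. By \eqref{SR}, $(S_j\psi_j,\psi_j)\to-1/X$.

We have $\|v_{\eps_j}\psi_j\|_{L^1}\le Cr_j^{n/2}$. So for fixed $r$ the part of $S_j\psi_j$ outside $B(p_j,r)$ tends to zero in $L^2$. The part inside is controlled by \eqref{SR} and \eqref{defX}, and letting $r\to0$ we get $\limsup\|S_j\psi_j\|\le1/X$. Hence $(S_j+1/X)\psi_j\to0$, and $S_j$ has an eigenvalue $-1/\eta_j$ with $\eta_j\to X$.

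Put $\eta_\eps=\eta_j$ for $\eps=\eps_j$, $j$ large, and $\eta_\eps=X$ otherwise. By \eqref{BS} a norm resolvent limit of $H_\eps^{\eta_\eps}$ would contain $[-\frac12,\frac12]$ in its spectrum, which is impossible.
\end{proof}

\subsection{The rate of convergence}\label{sec_rate}

From now on $\Sigma$ is admissible, and we use the factorization by normal coordinates from \cite{BHS1}. Let $\cB^a=L^2((-1,1);H^a(\Sigma))$. We write $\|\cdot\|_a$ for the norm of $\cB^a$ or $H^a(\Sigma)$, and $\|\cdot\|_{a\to a'}$ for the operator norms. Let $\fJ:L^2(\Sigma)\to\cB^0$ be the embedding as functions independent of $t$, and put
\[
\Gamma_\eps u(t)(x)=u(x+\eps t\nu(x)),\qquad W_0=Vq,\qquad W_\eps=j_{\eps t}Vq .
\]
Then $V_\eps=\Gamma_\eps^*W_\eps\Gamma_\eps$ and \eqref{Gamma} holds. We define $B_\eps(z)$ and $C_\eps(z)$ by \eqref{BC}, put $C_0(z)=\fJ\tr R_z$, and set
\[
B_0(z)F(t)=\cC_z\fJ^*F+\frac i2J\int_{-1}^1\sign(t-t')F(t')\,dt',\qquad E_\eps(z)=B_\eps(z)-B_0(z).
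\]
Finally, $T_\eps=W_0(I+B_\eps(z)W_0)^{-1}$ for $\eps\ge0$, whenever the inverse exists.

\begin{proposition}\label{prop_second}
Let $0<s\le1/4$. Let $V$ be bounded and uniformly $s$-H\"older, but not necessarily Hermitian, and assume that $\|(I+B_\eps(z)W_0)^{-1}\|\le M$ for all small $\eps\ge0$. Then
\[
\bigl|\bigl((T_\eps-T_0)\fJ\varphi,\fJ\psi\bigr)\bigr|\le C\eps^{2s}\|\varphi\|_{1/2}\|\psi\|_{1/2},
\]
where $C$ depends on $V$ only through $M$ and a bound for its H\"older norm.
\end{proposition}

\begin{proof}
Let $\|\varphi\|_{1/2}=\|\psi\|_{1/2}=1$ and put $E=E_\eps(z)$, $f=T_0\fJ\varphi$, $g=T_0^*\fJ\psi$. From $T_\eps-T_0=-T_0ET_\eps=-T_\eps ET_0$ we get
\begin{equation}\label{second}
\bigl((T_\eps-T_0)\fJ\varphi,\fJ\psi\bigr)=-(Ef,g)+(T_\eps Ef,E^*g).
\end{equation}

Let $P_h$ be the smoothing operators of Lemma~\ref{lemA2}. They commute with $W_0$ and $B_0(z)$, and hence with $T_0$, up to $O(h^s)$ in $\cB^0$. Since $\|\varphi-P_h\varphi\|_0\le Ch^{1/2}$, we obtain $\|f-P_hf\|_0\le Ch^s$. By Lemma~\ref{lemA2}~(iii),
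\[
f=\sum_{j\ge0}f_j,\qquad\|f_j\|_0+2^{-j}\|f_j\|_1\le C2^{-js}.
\]
The function $g$ has such a decomposition as well, since $T_0^*=W_0^*(I+B_0(\bar z)W_0^*)^{-1}$.

Lemma~\ref{lemA1} applies to $E$ and to $E^*=E_\eps(\bar z)$. It gives
\[
\|Ef\|_0+\|E^*g\|_0\le C\sum_j2^{-js}\min\{1,\eps2^j\}+C\eps|\log\eps|\le C\eps^s .
\]
In $(Ef_j,g_k)$ we let the operator act on the factor with the smaller index and find
\[
|(Ef,g)|\le C\sum_{j,k}2^{-(j+k)s}\min\{1,\eps2^{\min\{j,k\}}\}+C\eps|\log\eps|\le C\eps^{2s}.
\]
Inserting these bounds in \eqref{second} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rate}]
\emph{Step 1: the upper bound.} We may assume $s\le1/4$. By Propositions~\ref{prop_X} and~\ref{prop_stab}, Lemma~\ref{lemA1}, and $W_\eps-W_0=O(\eps)$, the operators $(I+B_\eps(z)W_0)^{-1}$ exist and are uniformly bounded. By Lemma~\ref{lemA1}, $B_\eps(z)\to B_0(z)$ strongly, and so do the adjoints. As before, $I+B_0(z)W_0$ is invertible and the inverses converge strongly.

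Integration along the normals gives $\|C_\eps(z)-C_0(z)\|\le C\eps^{1/2}$. So \eqref{res} yields, with $L(z)$ as in \eqref{L},
\begin{equation}\label{diff}
(H_\eps-z)^{-1}-L(z)=-C_0(\bar z)^*(T_\eps-T_0)C_0(z)+O(\eps^{1/2}).
\end{equation}
By Proposition~\ref{prop_second} the right-hand side is $O(\eps^{2s})$. Steps~1 and~3 of the proof of Theorem~\ref{thm_main} apply again, because $(I+B_0(z)W_0)F=\fJ\psi$ is exactly \eqref{ode}. Hence $H_{\widetilde V}$ is self-adjoint with resolvent $L(z)$, and \eqref{rate} holds.

\emph{Step 2: the lower bound $c\eps^{1/2}$.} Choose $f$ such that $\psi=\tr R_zf$ satisfies $V\psi\ne0$. Let $F$ solve \eqref{ode}, and put $u=L(z)f$ and $u_\eps=(H_\eps-z)^{-1}f$. By \eqref{inner}, $\Gamma_\eps u_\eps\to F$ in $\cB^0$. By \eqref{A1} and \eqref{A3}, $\Gamma_\eps u$ converges to the function equal to $u_+$ for $t<0$ and to $u_-$ for $t>0$.

If the two limits were equal, the continuity of $F$ would give $u_+=u_-$. Then $\varphi=0$ and $F\equiv\psi$, which contradicts $F'=-iJVqF$. So $\liminf\|\Gamma_\eps(u_\eps-u)\|>0$, and \eqref{Gamma} gives $\|u_\eps-u\|\ge c\eps^{1/2}$.

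\emph{Step 3: the exponent $2s$.} Let $\Sigma=\R^n\times\{0\}$, $q\ge0$, and $s<1/4$. The Weierstrass type function
\[
V(x)=\sum_{k\ge0}2^{-ks}\bigl(e^{i2^kx_1}M+e^{-i2^kx_1}M^*\bigr),\qquad M=I+i\beta,
\]
is Hermitian, bounded, and $s$-H\"older. Let $\varphi$ be a unit vector in $L^2(\Sigma)$ whose Fourier transform is supported in $B(0,\frac12)$, and let $\psi=i\beta\alpha_1\varphi$. Form $T_\eps$ with $\lambda V$ in place of $V$ and put
\[
\Delta_\eps(\lambda)=\eps^{-2s}\bigl((T_\eps-T_0)\fJ\varphi,\fJ\psi\bigr).
\]
By a Neumann series and Proposition~\ref{prop_second}, these functions are holomorphic and uniformly bounded in a small disc around $0$.

Suppose that the left-hand side of \eqref{rate} is $o(\eps^{2s})$ for $\lambda V$ and all small real $\lambda$. Since $\tr R_z$ and $\tr R_{\bar z}$ map onto $H^{1/2}(\Sigma)$, \eqref{diff} gives $\Delta_\eps(\lambda)\to0$ for these $\lambda$. By Vitali's theorem the coefficient of $\lambda^2$ tends to zero, that is,
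\begin{equation}\label{born}
(E_\eps(z)qV\varphi,qV\psi)=o(\eps^{2s}).
\end{equation}

We compute this quantity from \eqref{symbol}. The term with $\sign(t-t')$ drops out after integration against $q(t)q(t')$. What remains is the Fourier multiplier
\[
(\omega(\eps\kappa)-1)\frac{\alpha\cdot\xi+m\beta+z}{2\kappa},\qquad\omega(r)=\iint q(t)q(t')e^{-r|t-t'|}\,dt\,dt',
\]
taken between $V\varphi$ and $V\psi$. The Fourier transforms of these functions are supported in the disjoint balls $B(\pm2^ke_1,\frac12)$. On such a ball the multiplier is $\pm\frac12(\omega(\eps2^k)-1)\alpha_1+O(\eps)$, uniformly in $k$. Since $M^*\alpha_1M-M\alpha_1M^*=-4i\beta\alpha_1$, we obtain
\[
(E_\eps(z)qV\varphi,qV\psi)=2\sum_{k\ge0}2^{-2ks}\bigl(1-\omega(\eps2^k)\bigr)+O(\eps).
\]
All terms of the sum are nonnegative, and the one with $1\le\eps2^k<2$ is at least $c\eps^{2s}$. This contradicts \eqref{born}. So the rate is not $o(\eps^{2s})$ for some arbitrarily small real multiples of $V$.
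\end{proof}

\begin{remark}\label{rem_unbounded}
On a hyperplane norm resolvent convergence can fail for arbitrarily small measurable matrices. Take disjoint unit balls $B(x^k,1)$ in $\Sigma$. Let $V=e^{i2^kx_1}M+e^{-i2^kx_1}M^*$ on the $k$-th ball and $V=0$ elsewhere. For small multiples of $V$, formula \eqref{diff} and the strong convergence to $L(z)$ remain valid. Repeat Step~3 with $s=0$ and $\eps=2^{-k}$, using the translate by $x^k$ of a fixed unit vector $\varphi\in C_c^\infty(B(0,1))$. The functions $\Delta_\eps$ are bounded by the Neumann series alone, and the left-hand side of \eqref{born} tends to $2(1-\omega(1))\ne0$.
\end{remark}

\appendix
\section{Estimates on parallel surfaces}\label{app}

Let $\Sigma$ be admissible and $z\notin\spec H$. We use the notation of Section~\ref{sec_rate}. For small $t\ne t'$ let $K(t,t')$ be the operator in $L^2(\Sigma)$ with kernel $G_z(x+t\nu(x)-x'-t'\nu(x'))$, and put $K(t)=K(t,0)$ and $K^0(t)=\cC_z+\frac i2\sign(t)J$. Then
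\[
B_\eps(z)F(t)=\int_{-1}^1K(\eps t,\eps t')F(t')\,dt'.
\]
By Section~\ref{sec_adm}, the length of the argument of $G_z$ is comparable to $|x-x'|+|t-t'|$. We claim that
\begin{gather}
\|K(t)\|_{0\to0}+\|K(t)\|_{1/2\to1/2}+|t|\,\|K(t)\|_{0\to1}\le C,\label{A1}\\
\|K(t,t')-K(t-t')\|_{0\to0}\le C|t'|\,\bigl(1+\bigl|\log|t-t'|\bigr|\bigr),\label{A2}\\
\|K(t)-K^0(t)\|_{1/2\to0}\le C|t|^{1/2},\qquad\|K(t)-K^0(t)\|_{0\to-1}\le C|t|.\label{A3}
\end{gather}

The kernel of $K(t)-\cC_z^{|t|}$ is bounded by $C|t|(|t|+|x-x'|)^{-n-1}e^{-c|x-x'|}$, and so is $|t|$ times the tangential gradient of the kernel of $K(t)$. The truncations $\cC_z^{|t|}$ are uniformly bounded by Theorem~\ref{known}~(iii), applied locally, together with (S2) and the decay of $G_z$. The Schur test gives the first and third bounds in \eqref{A1}.

The function $K(t)\varphi$ is the trace of $\Phi_z\varphi$ on the parallel surface at distance $t$. So the second bound in \eqref{A1} and the first in \eqref{A3} follow from the boundedness of $\Phi_z:H^{1/2}(\Sigma)\to H^1(\Omega_\pm)$.

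The comparison \eqref{A2} is the one used in \cite[Appendix~B]{BHS1}. The two arguments of $G_z$ differ by $t'(\nu(x)-\nu(x'))$, and all points between them have length comparable to $|x-x'|+|t-t'|$. Thus the kernels differ by at most $C|t'|(|x-x'|+|t-t'|)^{-n}e^{-c|x-x'|}$, and the Schur test applies.

For the last bound let $\varphi\in H^{1/2}(\Sigma)$, $\psi\in H^1(\Sigma)$, and $u=\Phi_z\varphi$, and let $w$ be the extension of $J\psi$ that is constant along the normals. Apply the divergence theorem to the field $(\langle\alpha_ju,w\rangle)_j$ in the layer $\Lambda$ between $\Sigma$ and its parallel surface. As $|\alpha\cdot\nabla u|\le C|u|$, the first bound in \eqref{A1} gives
\[
\bigl|(j_tK(t)\varphi-K^0(t)\varphi,\psi)\bigr|\le C\|u\|_{L^2(\Lambda)}\|w\|_{H^1(\Lambda)}\le C|t|\,\|\varphi\|_0\|\psi\|_1 .
\]
Since $j_t=1+O(t)$, this proves \eqref{A3}.

\begin{lemma}\label{lemA1}
The operators $B_\eps(z)$ are uniformly bounded in $\cB^0$, the estimate \eqref{free} holds, and
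\[
\|E_\eps(z)F\|_0\le C\eps\|F\|_1+C\eps|\log\eps|\,\|F\|_0,\qquad F\in\cB^1 .
\]
\end{lemma}

\begin{proof}
Let $\overline B_\eps(z)$ have the kernel $K(\eps(t-t'))$. It is uniformly bounded by \eqref{A1}. By \eqref{A2}, $\|B_\eps(z)-\overline B_\eps(z)\|_{0\to0}\le C\eps|\log\eps|$. This gives the first claim, which is \eqref{free} in normal coordinates. By \eqref{A3}, $\|\overline B_\eps(z)-B_0(z)\|_{0\to-1}\le C\eps$. The last claim follows by using these bounds at $\bar z$ and taking adjoints.
\end{proof}

\begin{lemma}\label{lemA2}
Let $0<s\le1/4$, and for small $h>0$ put $P_h=(K(-h)-K(h))\,iJ$. On $\cB^0$ let $P_h$ act pointwise in $t$.
\begin{itemize}
\item[(i)] $\|I-P_h\|_{1/2\to0}\le Ch^{1/2}$, $\|P_h\|_{1/2\to1/2}\le C$, and $\|P_h\|_{0\to1/2}\le Ch^{-1/2}$.
\item[(ii)] The commutators of $P_h$ with $\cC_z$ and with any bounded $s$-H\"older matrix function have norm $O(h^s)$ in $L^2(\Sigma)$.
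\item[(iii)] If $f\in\cB^0$ satisfies $\|f\|_0\le1$ and $\|f-P_hf\|_0\le h^s$ for $0<h\le h_0$, then $f=\sum_{j\ge0}f_j$ with $\|f_j\|_0+2^{-j}\|f_j\|_1\le C2^{-js}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This follows from \eqref{A1}, \eqref{A3}, and interpolation, since $(K^0(-h)-K^0(h))iJ=I$.

(ii) Put $\rho=(|x-x'|^2+h^2)^{1/2}$. Since $(x-x')\cdot\nu(x)=O(|x-x'|^2)$, we have $|x-x'\pm h\nu(x)|=\rho(1+O(h))$. Also $J(x)J(x')=I+O(|x-x'|)$. By \eqref{kernel} the kernel of $P_h$ is therefore
\[
\frac{2h}{|S^n|\rho^\theta}\,I+O\bigl(h\rho^{-n-1/2}\bigr)\quad\text{for }|x-x'|\le1,
\]
and it is $O(he^{-c|x-x'|})$ otherwise. The error terms have norm $O(h^{1/2})$ by the Schur test. The main term is scalar, so its commutator with an $s$-H\"older function has kernel $O(h\rho^{s-\theta})$ and norm $O(h^s)$.

It remains to treat $\Pi=\frac12+i\cC_zJ$, which maps $\varphi$ to the trace of $\Phi_ziJ\varphi$ from $\Omega_+$. Let $u\in H^1(\Omega_\pm)$ solve $(-i\alpha\cdot\nabla+m\beta-z)u=0$ and have the trace $u_\pm$. Its extension by zero solves this equation with right-hand side $\pm iJu_\pm\sigma$, and hence equals $\pm\Phi_ziJu_\pm$.

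Applying this to $u=(\Phi_ziJ\varphi)|_{\Omega_+}$ with $\varphi\in H^{1/2}(\Sigma)$ gives $P_h\Pi=K(-h)iJ$. Applying it to the potentials of densities on the parallel surfaces at $\pm h$ gives $\Pi K(0,h)=K(0,h)$ and $\Pi K(0,-h)=0$. By \eqref{A2}, $K(0,\pm h)=K(\mp h)+O(h|\log h|)$. Thus $\Pi P_h=P_h\Pi+O(h|\log h|)$. Since $\cC_z=-i(\Pi-\frac12)J$, this proves (ii).

(iii) Put $N(h)=h^{1/2-s}\|P_hf\|_{1/2}$. For $L>1$ and $Lh\le h_0$ write $P_hf=P_h(f-P_{Lh}f)+P_hP_{Lh}f$. By (i),
\[
N(h)\le CL^s+CL^{s-1/2}N(Lh).
\]
Fix $L$ with $CL^{s-1/2}\le\frac12$. As $N$ is bounded on $[h_0/L,h_0]$, it is bounded on $(0,h_0]$. The decompositions $f=(f-P_hf)+P_hf$ now show that $f$ has norm at most $C$ in the real interpolation space $(\cB^0,\cB^{1/2})_{2s,\infty}$. Since $\cB^{1/2}=[\cB^0,\cB^1]_{1/2}$ by \cite[Proposition~2.7]{BHS1}, this space equals $(\cB^0,\cB^1)_{s,\infty}$ by reiteration. The claim is the description of the latter space by the $J$-method; see \cite[Chapter~3]{BL}.
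\end{proof}

\end{document}
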